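\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[Theorem]{}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\pj}{\mathbf{P}}
\newcommand{\Pf}{\mathbf{Pf}}
\newcommand{\D}{\mathbf{D}^b_{\mathsf{coh}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\slT}{\mathfrak{sl}(\cT)}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

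\title{The Pfaffian-Grassmannian equivalence\\ from an $8\times 8$ matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borisov and C\u ald\u araru that dual smooth Calabi-Yau sections of $\G(2,7)$ and of the Pfaffian are derived equivalent. The Fourier-Mukai kernel is a vector bundle of rank four, defined as the cokernel of an explicit $8\times 8$ matrix. Its properties follow from symplectic linear algebra and from the acyclicity of $\cO(-1),\ldots,\cO(-5)$ on $\pj^5$.
\end{abstract}

\section*{Introduction}

\begin{para}
Fix a complex vector space $V$ of dimension seven. Write $\G=\G(2,V)$, let $\cT$ be its tautological subbundle, and set $\cO(1)=\wedge^2\cT^*$. Then $\G$ has dimension ten, $\Pic\G$ is generated by $\cO(1)$, and $\omega_\G=\cO(-7)$. The sections of $\cO(1)$ are the two-forms on $V$. The forms of rank at most four make up the Pfaffian variety
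\[ \Pf\subset\pj(\wedge^2V^*), \]
whose equations are the seven components of $y\wedge y\wedge y=0$. We use the same letter for a non-zero form and for the point it defines.

A seven-dimensional subspace $W\subset\wedge^2V^*$ determines two dual linear sections: the zero scheme $X\subset\G$ of the forms in $W$, and the scheme $Y=\pj(W)\cap\Pf$. Our purpose is to reprove the main theorem of~\cite{BC}.
\end{para}

\begin{Theorem}[Borisov--C\u ald\u araru]
\label{thm:main}
Suppose that one of $X$ and $Y$ has dimension three. Then smoothness of $X$ is equivalent to smoothness of $Y$. If they are smooth, both are Calabi-Yau threefolds with $h^{1,1}=1$ and $h^{1,2}=50$, and there is an equivalence
\[ \Phi:\D(Y)\stackrel{\sim}{\longrightarrow}\D(X). \]
\end{Theorem}

\begin{para}
The equivalence was predicted by the work of R\o dland~\cite{Rod} and of Hori and Tong~\cite{HT}. The proof in~\cite{BC} uses a family of curves on $X$ cut out by singular Schubert varieties. Kuznetsov~\cite{KuzHPD} obtained the equivalence independently, from homological projective duality with a non-commutative resolution of $\Pf$. A third proof, by Addington, Donovan and Segal~\cite{ADS}, extended in~\cite{ST,Don}, passes through categories of matrix factorizations on Artin stacks. Building on the last approach, Eager, Hori, Knapp and Romo~\cite{EHKR} recently found that some of the resulting equivalences send points of $Y$ to vector bundles of rank four on $X$, up to shift.
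\end{para}

\begin{para}
We write down such bundles by a formula and check directly that they give an equivalence. In the smooth case a point $y\in Y$ defines a four-dimensional symplectic space $U=V/\Ker y$, and there is an evident map $\phi:\cT\to U\otimes\cO_\G$. Consider
\[ \delta(a,b)=b\phi-\phi a, \]
where $a$ is a traceless endomorphism of $\cT$ and $b$ is a traceless self-adjoint endomorphism of $U$. This is a map from a bundle of rank $3+5$ to the bundle $\cT^*\otimes U$ of rank $8$. A short computation shows that its cokernel $F_y$ is annihilated by $y$. Our functor sends $\cO_y$ to $F_y|_X$.

As in~\cite{BC}, we then verify the criterion of Bondal, Orlov and Bridgeland by transferring the computation to $\G$. The saving comes from the fact that $F_y$ is presented by a square matrix. This presentation is already a resolution, so the necessary vanishing on $\G$ can be read from it. It also forces $F_y|_X$ to be locally free, so there is no flatness to prove. No Schubert varieties or curves have to be studied.
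\end{para}

\begin{para}
Section~\ref{sec:smooth} compares the tangent spaces of $X$ and $Y$. The equivalence is proved in Sections~\ref{sec:van}--\ref{sec:equiv}. In Section~\ref{sec:hodge} we compute the Hodge numbers and exclude smooth sections of excess dimension, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:earlier} records what is taken from earlier work.

The theorem holds over any algebraically closed field of characteristic zero. Sections~\ref{sec:smooth}--\ref{sec:equiv} apply without change, and the conclusions of Section~\ref{sec:hodge} about dimensions and Hodge numbers carry over by the Lefschetz principle.
\end{para}

\section{Smoothness of the two sections}
\label{sec:smooth}

This section shows that $X$ is a smooth threefold exactly when $Y$ is. The argument is a condensed form of the one in~\cite[Sections 1 and 2]{BC}.

\begin{para}
\label{par:tangent}
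The pairs $(K,y)$ with $K\in\G(3,V)$ and $y\in\pj(\wedge^2(V/K)^*)$ form a $\pj^5$-bundle over $\G(3,V)$, which maps birationally onto $\Pf$. So $\Pf$ is irreducible of codimension three. Hence $X$ and $Y$ are non-empty, and all their components have dimension at least three.

For a plane $T\in X$ put
\[ W_T=\{w\in W : T\subset\Ker w\}. \]
Since ranks are even, $\pj(W_T)\subset Y$. If $t_1,t_2$ is a basis of $T$, the derivative of the equation $w$ along $\alpha\in\Hom(T,V/T)$ is $w(\alpha t_1,t_2)+w(t_1,\alpha t_2)$. This vanishes for all $\alpha$ precisely when $w\in W_T$. The Zariski tangent space therefore satisfies
\begin{equation}
\label{eq:tan}
\dim\Tan_TX=3+\dim W_T.
\end{equation}
\end{para}

\begin{Proposition}
\label{prop:smooth}
The scheme $X$ is smooth of dimension three if and only if $Y$ is smooth of dimension three. In that case all points of $Y$ have rank four.
\end{Proposition}

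\begin{proof}
Let $y\in Y$ have kernel $K$. We claim that
\[ \Tan_yY=\{w\in W: y\wedge y\wedge w=0\}/\langle y\rangle \]
has dimension greater than three if and only if $K$ contains a plane $T\in X$.

If $y$ has rank two, both conditions hold. Indeed $y\wedge y=0$, so the tangent space has dimension six. Also $y$ vanishes on the six-dimensional variety $\G(2,K)$, on which the other six equations of $X$ must have a common zero.

If $y$ has rank four, $y\wedge y$ spans $\wedge^4(V/K)^*$, so $y\wedge y\wedge w=0$ means $w|_K=0$. Thus $\dim\Tan_yY>3$ if and only if $W\to\wedge^2K^*$ is not onto, that is, if and only if $W$ annihilates a non-zero element of $\wedge^2K$. As $\dim K=3$, any such element is decomposable. This proves the claim.

By the claim and~(\ref{eq:tan}), each of the two smoothness conditions says that $W_T=0$ for all $T\in X$. The rank two case also gives the last assertion.
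\end{proof}

\section{A vanishing result for three bundles}
\label{sec:van}

Here we do the only cohomology computation needed for the equivalence. Write $S^m=\Sym^m\cT^*$, and let $\slT$ be the bundle of traceless endomorphisms of $\cT$.

\begin{Lemma}
\label{lem:acyclic}
If $m\geq0$ and $1\leq l\leq5$, then $H^\bullet(\G,S^m(-l))=0$.
\end{Lemma}

\begin{proof}
Let $p$ and $q$ be the projections to $\G$ and $\pj(V)$ from the variety of flags $\ell\subset T\subset V$. We have $\mathbf{R}p_*q^*\cO(m)=S^m$, so the groups in question are the cohomology groups of $q^*\cO(m)\otimes p^*\cO(-l)$. On every fiber $\pj(V/\ell)\cong\pj^5$ of $q$ this line bundle is $\cO(-l)$, which has no cohomology.
\end{proof}

\begin{Proposition}
\label{prop:van}
Let $E$ and $E'$ be among the bundles $\cO$, $\slT$, $\cT^*$.
\begin{itemize}
\item[(a)] $\Ext^\bullet_\G(E,E'(-j))=0$ for $1\leq j\leq6$.
\item[(b)] $\Ext^\bullet_\G(\cT^*,\cO)=\Ext^\bullet_\G(\cT^*,\slT)=0$, and $\End(\cT^*)=\C$.
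\end{itemize}
\end{Proposition}

\begin{proof}
The bundle $\slT$ is self-dual, and the Clebsch-Gordan rule gives
\begin{align*}
\cT&=S^1(-1), & \cT\otimes\slT&=S^1(-1)\oplus S^3(-2),\\
\slT&=S^2(-1), & \cT^*\otimes\slT&=S^1\oplus S^3(-1),\\
\cT\otimes\cT^*&=\cO\oplus S^2(-1), & \slT\otimes\slT&=\cO\oplus S^2(-1)\oplus S^4(-2).
\end{align*}
Part (b) is now immediate from Lemma~\ref{lem:acyclic}. Every $E^*\otimes E'$ is a sum of bundles $S^m(-l)$ with $0\leq l\leq2$, so the lemma also gives (a) for $j=1,2,3$. Serre duality exchanges $E$ with $E'$ and $j$ with $7-j$, which gives the remaining cases.
\end{proof}

\section{A family of vector bundles}
\label{sec:family}

We now construct the kernel of the equivalence. In this section and the next, $X$ and $Y$ are assumed to be smooth of dimension three.

\begin{para}
Let $y\in Y$, and let $Z_y\subset\G$ be the hyperplane section defined by $y$. By Proposition~\ref{prop:smooth} the space $U_y=V/\Ker y$ has dimension four, and $y$ induces a symplectic form $\omega$ on it. An endomorphism $b$ of $U_y$ is self-adjoint when $\omega(bu,u')=\omega(u,bu')$, or equivalently when $\omega(b\,\cdot\,,\cdot)$ is skew. Such endomorphisms form a six-dimensional space containing the identity. Let $H_y$ be the five-dimensional subspace of traceless ones.

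Let $\phi$ be the composition $\cT\to V\otimes\cO\to U_y\otimes\cO$. Define a map between bundles of rank eight on $\G$ by
\[ \delta_y:\ \slT\oplus(H_y\otimes\cO)\longrightarrow\mathcal{H}om(\cT,U_y\otimes\cO)=\cT^*\otimes U_y,
\qquad (a,b)\mapsto b\phi-\phi a, \]
and put
\[ F_y=\Coker\delta_y,\qquad P_y=F_y\otimes\cO_X. \]
\end{para}

\begin{Proposition}
\label{prop:key}
The sheaf $F_y$ is annihilated by $y$, and $\delta_y$ is injective as a map of sheaves.
\end{Proposition}

\begin{proof}
Work on an open set where $\wedge^2\cT$ is trivialized. Then $\cT$ has a symplectic form $\langle\ ,\ \rangle$, and $y$ becomes the function $f$ defined by $\omega(\phi t,\phi t')=f\langle t,t'\rangle$. Each $\psi:\cT\to U_y\otimes\cO$ has an adjoint $\psi^\dagger$, given by $\langle t,\psi^\dagger u\rangle=\omega(\psi t,u)$. In particular $\phi^\dagger\phi=f$. Given $\psi$, set
\[ a=\psi^\dagger\phi,\qquad b=\psi\phi^\dagger+\phi\psi^\dagger. \]
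Then
\[ b\phi-\phi a=\psi\phi^\dagger\phi=f\psi. \]
The two summands of $b$ are adjoint to each other, so $b$ is self-adjoint and $\tr b=2\tr(\phi\psi^\dagger)=2\tr a$. Subtracting the scalar $\frac12\tr a=\frac14\tr b$ from both $a$ and $b$ makes them traceless and leaves $b\phi-\phi a$ unchanged. Hence $f\psi$ lies in the image of $\delta_y$.

In particular $\delta_y$ is onto away from $Z_y$. Its source and target are bundles of the same rank, so it is injective.
\end{proof}

\begin{Proposition}
\label{prop:F}
For all $y,z\in Y$, distinct or not, we have:
\begin{itemize}
\item[(a)] $\Ext^\bullet_\G(F_y,F_z(-j))=0$ for $1\leq j\leq6$;
\item[(b)] $\End(F_y)=\C$.
\end{itemize}
\end{Proposition}

\begin{proof}
The maps $\delta_y$ and $\delta_z$ resolve $F_y$ and $F_z$ by sums of $\cO$, $\slT$ and $\cT^*$. So (a) follows from Proposition~\ref{prop:van}(a).

By Proposition~\ref{prop:van}(b), an endomorphism of $F_y$ lifts to $\cT^*\otimes U_y$, and the lift has the form $\psi\mapsto g\psi$ with $g\in\End(U_y)$. It preserves the image of $\delta_y$ in each fiber. Let $u\in U_y$ be non-zero. Choose a lift $v\in V$ of $u$ and a non-zero $k\in\Ker y$, and consider the fiber at the plane spanned by $v$ and $k$. There every $\psi=b\phi-\phi a$ satisfies
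\[ \psi(k)=-\phi(ak)\in\C u. \]
In particular $F_y\neq0$. The value $\psi(k)=u$ is attained, by taking $ak=-v$ and $av=0$. Hence $gu\in\C u$. As $u$ was arbitrary, $g$ is a scalar.
\end{proof}

\begin{Proposition}
\label{prop:bundle}
The sheaf $F_y$ is Cohen-Macaulay with support $Z_y$. As a sheaf on $Z_y$ it is locally free of rank four near $X$. There is a vector bundle $\cP$ on $X\times Y$ whose restriction to each $X\times\{y\}$ is $P_y$.
\end{Proposition}

\begin{proof}
The divisor $Z_y$ is prime because $\cO(1)$ generates $\Pic\G$. The determinant of $\delta_y$ is a section of $\cO(4)$ with no zeros outside $Z_y$, so its divisor is $4Z_y$. Thus $F_y$ has rank four on $Z_y$. It has projective dimension one on $\G$, hence depth nine at every closed point of $Z_y$, by the Auslander-Buchsbaum formula. So it is Cohen-Macaulay, and by the same formula it is locally free on the smooth locus of $Z_y$. That locus contains $X$, since the seven equations of $X$ have independent differentials along $X$.

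The forms in $Y$ have constant rank, so the spaces $U_y$ and $H_y$ are the fibers of vector bundles on $Y$. Neither these spaces nor $\delta_y$ change when $y$ is rescaled. Hence the formula for $\delta_y$ defines a single map of bundles on $X\times Y$. Let $\cP$ be its cokernel. Cokernels commute with restriction, so $\cP$ restricts to $P_y$. All fibers of $\cP$ have dimension four and $X\times Y$ is reduced, so $\cP$ is locally free.
\end{proof}

\section{Orthogonality and the equivalence}
\label{sec:equiv}

In this section two Koszul complexes carry Proposition~\ref{prop:F} from $\G$ to $X$, and the equivalence follows.

\begin{para}
\label{par:regular}
Any $k$ independent forms in $W$ cut out a subscheme of codimension $k$ in $\G$. Indeed, a larger component would meet the remaining $7-k$ hyperplanes in dimension greater than three. Now $F_y$ is Cohen-Macaulay with support $Z_y$. Therefore any six forms which complete $y$ to a basis of $W$ are a regular sequence on $F_y$. The quotient of $F_y$ by these six forms is $P_y$.
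\end{para}

\begin{Proposition}
\label{prop:ortho}
Let $y$ and $z$ be distinct points of $Y$. Then
\[ \Hom_X(P_y,P_y)=\C\qquad\text{and}\qquad\Ext^\bullet_X(P_y,P_z)=0. \]
\end{Proposition}

\begin{proof}
By~\ref{par:regular} there is a Koszul resolution
\[ 0\to F_y(-6)\to\cdots\to F_y(-1)^{\oplus6}\to F_y\to P_y\to0. \]
Together with Proposition~\ref{prop:F} it gives
\[ \Hom_X(P_y,P_y)=\Hom_\G(F_y,P_y)=\Hom_\G(F_y,F_y)=\C. \]

Next choose a basis $y,z,w_1,\ldots,w_5$ of $W$, and let $N$ be the quotient of $F_z$ by $w_1,\ldots,w_5$. Twisting its Koszul resolution by $\cO(-1)$ yields
\[ 0\to F_z(-6)\to\cdots\to F_z(-2)^{\oplus5}\to F_z(-1)\to N(-1)\to0, \]
so $\Ext^\bullet_\G(F_y,N(-1))=0$ by Proposition~\ref{prop:F}(a). By~\ref{par:regular}, $y$ is a non-zero-divisor on $N$, with quotient $P_z$. For the inclusion $r:Z_y\to\G$ of a divisor in $|\cO(1)|$ one has $r^!=\mathbf{L}r^*(\,\cdot\,)(1)[-1]$, and thus $r^!(N(-1))=P_z[-1]$. By adjunction,
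\[ \Ext^i_{Z_y}(F_y,P_z)=\Ext^{i+1}_\G(F_y,N(-1))=0\quad\text{for all }i. \]
Since $F_y$ is locally free on $Z_y$ near $X$, the left-hand side is $H^i(X,P_y^*\otimes P_z)=\Ext^i_X(P_y,P_z)$.
\end{proof}

\begin{para}
\label{par:criterion}
We use the following criterion of Bondal-Orlov~\cite{BO} and Bridgeland~\cite[Theorems 5.1 and 5.4]{Bri}. Let $\Phi:\D(B)\to\D(A)$ be an integral transform between connected smooth projective varieties. Suppose that for all closed points $y,z\in B$:
\begin{itemize}
\item[1.] $\Hom(\Phi\cO_y,\Phi\cO_y)=\C$;
\item[2.] $\Ext^i(\Phi\cO_y,\Phi\cO_z)=0$ unless $y=z$ and $0\leq i\leq\dim B$;
\item[3.] $\Phi\cO_y\otimes\omega_A\cong\Phi\cO_y$.
\end{itemize}
Then $\Phi$ is an equivalence.
\end{para}

\begin{Theorem}
\label{thm:equiv}
The integral transform $\Phi:\D(Y)\to\D(X)$ with kernel $\cP$ is an equivalence. Both $X$ and $Y$ are connected and have trivial canonical bundle.
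\end{Theorem}

\begin{proof}
As a complete intersection of seven hyperplanes in $\G$, the threefold $X$ is connected, and $\omega_X\cong\cO_X$ by adjunction. The objects $\Phi\cO_y=P_y$ are vector bundles on $X$, so their $\Ext$ groups lie in degrees $0$ to $3$. By Proposition~\ref{prop:ortho} and~\ref{par:criterion}, $\Phi$ restricts to an equivalence $\D(Y_0)\to\D(X)$ for any connected component $Y_0$ of $Y$.

If there were a point $z\in Y\setminus Y_0$, then $P_z$ would correspond to a non-zero object of $\D(Y_0)$ orthogonal to all skyscraper sheaves, which is impossible. So $Y=Y_0$. Finally, equivalences commute with Serre functors, so $\omega_Y[3]\cong\cO_Y[3]$.
\end{proof}

\section{Hodge numbers and dimensions}
\label{sec:hodge}

It remains to find the Hodge numbers, and to account for the fact that Theorem~\ref{thm:main} prescribes the dimension of only one of the two sections. Here $W$ is again an arbitrary seven-dimensional subspace.

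\begin{para}
\label{par:lefschetz}
The complement of $X$ in $\G$ is a union of seven affine open sets. By the Andreotti-Frankel theorem and Mayer-Vietoris, its homology vanishes above degree $10+6$. Poincar\'e duality gives $H^i(\G,X)=0$ for $i\leq3$. Hence, whatever its dimension, $X$ has Betti numbers $b_0=1$, $b_1=0$, $b_2=1$.
\end{para}

\begin{Proposition}
\label{prop:hodgeX}
If $X$ is a smooth threefold, then $h^{1,0}=h^{2,0}=0$, $h^{1,1}=1$ and $h^{1,2}=50$.
\end{Proposition}

\begin{proof}
The first three values follow from~\ref{par:lefschetz}. Since $\omega_X$ is trivial, the Euler number of $X$ is $2-2h^{1,2}$. In $K$-theory the tangent bundle of $X$ is the restriction of $7\cT^*-\cT\otimes\cT^*-7\cO(1)$. The middle term is self-dual and so has $\ch_3=0$. Writing $h=c_1(\cT^*)$ and $c=c_2(\cT^*)$, and using $c_1(X)=0$, we get
\[ c_3(X)=2\ch_3(X)=14\left(\frac{h^3-3hc}{6}-\frac{h^3}{6}\right)=-7hc. \]
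The class $c$ is represented by $\G(2,6)\subset\G$, which has degree $14$. So the Euler number is $-98$, and $h^{1,2}=50$.
\end{proof}

\begin{para}
To compare $X$ with $Y$ we use the Hodge-Deligne polynomial $e(\,\cdot\,)\in\Z[s,t]$; see~\cite[\S1]{DK}. It is additive over stratifications and multiplicative in Zariski locally trivial fibrations. For a smooth projective variety it equals $\sum(-1)^{p+q}h^{p,q}s^pt^q$. For any variety of dimension $n$, its part of highest degree is a positive multiple of $L^n$, where $L=st$.
\end{para}

\begin{Proposition}
\label{prop:count}
Let $Y_2\subset Y$ be the locus of forms of rank two. Then
\[ e(X)=e(Y)+L^2e(Y_2). \]
In particular $\dim Y\leq\dim X$.
\end{Proposition}

\begin{proof}
Let $I=\{(v,w)\in\pj(V)\times\pj(W):v\in\Ker w\}$. Over the forms of rank six, four and two, $I$ is a projective bundle with fiber $\pj^0$, $\pj^2$ and $\pj^4$ respectively. So
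\[ e(I)=e(\pj^6)+(L+L^2)e(Y)+(L^3+L^4)e(Y_2). \]
For $v\in\pj(V)$, the pairing $W\times V/v\to\C$, $(w,u)\mapsto w(v,u)$, has left and right kernels of dimensions $k+1$ and $k$ for some $k\geq0$. Their projectivizations are the fibers over $v$ of $I$ and of the $\pj^1$-bundle $\{(v,T):v\in T\in X\}$ over $X$. Stratifying $\pj(V)$ by $k$ and using $e(\pj^k)=1+Le(\pj^{k-1})$, we obtain
\[ e(I)=e(\pj^6)+L(1+L)e(X). \]
Now compare the two expressions and divide by $L+L^2$.
\end{proof}

\begin{Lemma}
\label{lem:excess}
If $X$ is smooth and $\dim Y=3$, then $\dim X=3$.
\end{Lemma}

\begin{proof}
By~\ref{par:lefschetz}, $X$ is connected. Suppose it has dimension $3+d$ with $d\geq1$. By~(\ref{eq:tan}), $T\mapsto W_T$ is a morphism $\gamma:X\to\G(d,W)$.

If $\gamma$ were constant, the normal bundle of $X$ in $\G$ would be $\cO_X(1)^{\oplus(7-d)}$ by~\ref{par:tangent}. Moreover $X$ would lie in $\G(2,K)$, where $K$ is the kernel of a non-zero form in $W_T$. The normal bundle would then surject onto $\cT^*|_X\otimes V/K$, making $\cT^*(-1)|_X$ globally generated. This is impossible, as its determinant is $\cO_X(-1)$.

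So $\gamma$ is not constant, and since $b_2(X)=1$ it is finite. The tuples $(T,y_1,\ldots,y_d)$ with $T\in X$ and $y_1,\ldots,y_d$ spanning $\pj(W_T)$ form a variety of dimension $3+d+d(d-1)$, which therefore maps to $Y^d$ with finite fibers. This gives $3+d^2\leq3d$, which holds for no $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\dim X=3$, then $\dim Y=3$ by~\ref{par:tangent} and Proposition~\ref{prop:count}. So under either hypothesis $\dim Y=3$. If $Y$ is smooth, then $X$ is a smooth threefold by Proposition~\ref{prop:smooth}. If $X$ is smooth, it is a threefold by Lemma~\ref{lem:excess}, and $Y$ is smooth by Proposition~\ref{prop:smooth}.

In the smooth case Theorem~\ref{thm:equiv} gives the equivalence and the triviality of both canonical bundles. Also $Y_2$ is empty, so $e(X)=e(Y)$. Thus $Y$ has the same Hodge numbers as $X$, and these are given by Proposition~\ref{prop:hodgeX}.
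\end{proof}

\section{Relation to earlier work}
\label{sec:earlier}

We close by identifying the origin of each ingredient. None of the results discussed in this section was assumed above.

\begin{para}
The general plan comes from Borisov and C\u ald\u araru~\cite{BC}: apply the pointwise criterion, and prove orthogonality with a Koszul complex and duality on one hyperplane section. Their objects are ideal sheaves of curves. To handle these they study the scheme structure of a Schubert variety, its Eagon-Northcott resolution and a desingularization of it, and they use that it and the hyperplane section have rational singularities. They also need a separate geometric argument to show that every member of the family is a curve, and hence that the family is flat. The linear algebra of Section~\ref{sec:family} replaces all of these steps. Their several vanishing statements on $\G$, on the Schubert varieties and on the hyperplane section are replaced by Lemma~\ref{lem:acyclic}.
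\end{para}

\begin{para}
The bundles $\cO$, $\slT$, $\cT^*$ are three consecutive members of Kuznetsov's exceptional collection on $\G$~\cite{KuzEC}, and Proposition~\ref{prop:van} also follows from his results. Attaching to a hyperplane the objects on the hyperplane section which are resolved on $\G$ by one block of such a collection is the idea behind homological projective duality. We need neither the fullness of the collection nor the duality theorem. Kuznetsov's result~\cite{KuzHPD} is stronger than Theorem~\ref{thm:main}, since it also covers certain singular sections and sections of other dimensions.
\end{para}

\begin{para}
Proposition~\ref{prop:key} exhibits a spinor matrix factorization, in the sense of~\cite{BEH}, of the quadratic form $\phi\mapsto\phi^\dagger\phi$ on the eight-dimensional space $\Hom(T,U)$. This quadratic form is central to~\cite{HT,ADS,ST}. The occurrence of rank four bundles as images of points is due to Eager, Hori, Knapp and Romo~\cite{EHKR}, whose functors are the window equivalences of~\cite{ADS,Don}. We expect that $\cP$ agrees with one of their kernels up to a twist and a shift, but have not checked this. What is new here is the direct proof that the cokernel of $\delta$ gives an equivalence.
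\end{para}

\begin{para}
The Hodge numbers were first computed by R\o dland~\cite{Rod}, and~\cite{BC} quotes them from there. Comparing $X$ and $Y$ by counting an incidence variety in two ways is a method of Borisov~\cite{Bor} and Borisov-Libgober~\cite{BL}. Proposition~\ref{prop:count} applies it to a different incidence variety.
\end{para}

\end{document}
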